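\documentclass{amsart}
\usepackage{amscd,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tHH}{tHH}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\newcommand{\sm}{\wedge}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\p}{$\pi_*$}

\begin{document}

\title[Free spectra and THH]{Free symmetric spectra and topological
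Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A symmetric ring spectrum $R$ and a bimodule $M$ have two standard models of
topological Hochschild homology. The first, $\tHH(R;M)$, is the realization of
the Hochschild complex $[j]\mapsto M\sm R^{\sm j}$. The second is B\"okstedt's
$\THH(R;M)$, [B], in which smash products are replaced by homotopy colimits of
loop spaces over the category $I$ of finite sets and injections. Shipley's
comparison theorem, [Sh, 4.2.8], says that the two are naturally stably
equivalent when $R$ is cofibrant, with no hypothesis of connectivity or
convergence. It is accompanied by her detection theorem, [Sh, 3.1.2], which
recognizes stable equivalences by means of the one-variable case $D$ of
B\"okstedt's construction. We give a short proof of both, see Theorems
\ref{thm-thh} and \ref{thm-detect}.

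The proof rests on one observation. The free spectrum $F_nS^n$ is a model for
$S^{-n}\sm S^n$, so in
\[
F_nS^n\sm\Omega^n\Sigma^\infty X_n
\]
the sphere $S^n$ can be cancelled in two ways. Cancelling it against $F_n$
leaves $\Omega^n\Sigma^\infty X_n$, a term of B\"okstedt's homotopy colimit.
Cancelling it against $\Omega^n$ leaves $F_nX_n$, a term of the bar resolution
of $X$ by free spectra. The two cancellations define maps out of a single
two-sided bar construction over $I$, and each is a stable equivalence on every
wedge summand. The same formulas work in several variables, where they commute
with the Hochschild operators.

In [Sh] the detection theorem is proved first, using an induction over the
generating trivial cofibrations, connective covers, a spectral sequence, and
the Freudenthal and Blakers--Massey estimates. A second cell induction then
treats several variables. Patchkoria and Sagave, [PS], found that the
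resulting comparison maps do not commute with the last face map. Their
correction keeps Shipley's degreewise results and adds a cofibrant resolution
of diagrams. It is stated for semistable $R$ and $M$, with a remark on removing
that assumption. For orthogonal ring spectra, [DMPSW] gives a direct zig-zag
through shifts. That argument uses bispectra, the semistability of orthogonal
spectra, and a theorem on the flatness of shifts. It also compares cyclotomic
structures, which we do not consider.

Our proof of the comparison needs only the basic properties of stable
equivalences listed in Proposition \ref{facts}. It involves no cell induction,
connectivity estimate, telescope lemma, stable fibrant replacement or
semistability, and the detection theorem becomes a consequence of it.

Several ingredients are known. The bar resolution of a symmetric spectrum is
the flat replacement of Blumberg, Cohen and Schlichtkrull, [BCS, \S7]. Reduction
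to free spectra is the idea behind the inductions in [Sh], and a sequential
presentation by free spectra is applied to B\"okstedt's construction in
[ABGHL]. The two lemmas with which we pass from stable equivalences to
\p-isomorphisms and level equivalences are also known, and we include their
proofs. What appears to be new is the bar construction weighted by $F_nS^n$,
together with its two maps.

{\em Outline.}
Section \ref{basics} fixes notation and states the facts we quote. Section
\ref{sec-thh} proves the comparison theorem. Section \ref{sec-detect} deduces
the detection theorem and the homotopy invariance of B\"okstedt's model.

\section{Basic definitions}\label{basics}

We index sphere coordinates by finite sets, so that all the permutations which
occur are canonical.

\subsection{Symmetric spectra}
A space is a pointed simplicial set, and a spectrum is a symmetric spectrum of
spaces. We write $n$ also for the set $\{1,\dots,n\}$. These sets, for
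$n\geq0$, are the objects of $I$, and the morphisms are the injections. For a
finite set $A$, let $S^A$ be the smash product of circles indexed by $A$, and
let $\Omega^A=\map(S^A,-)$. For an injection $\alpha\colon A\to B$, let
$B-\alpha$ be the complement of its image. Given also $\beta\colon B\to C$, we
identify
\[
S^B=S^{B-\alpha}\sm S^A,\qquad S^{C-\beta\alpha}=S^{C-\beta}\sm S^{B-\alpha}.
\]
A spectrum $X$ then consists of spaces $X_n$ and maps
$\alpha_*\colon S^{n-\alpha}\sm X_m\to X_n$, for $\alpha\colon m\to n$ in $I$,
which respect identities and composition. Its classical homotopy groups are
$\pi_rX=\colim_n\pi_{r+n}X_n$. Any sequence $0\to1\to2\to\cdots$ in $I$ may be
used here, since all such sequences are isomorphic.

The {\em free spectrum} $F_AK$ on a space $K$ is given by
\[
(F_AK)_l=\bigvee_{\rho\colon A\hookrightarrow l}S^{l-\rho}\sm K.
\]
Thus $F_0K$ is the suspension spectrum and $F_0S^0=S$ is the sphere spectrum.
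An injection $\alpha\colon A\to B$ induces a map
$\alpha^*\colon F_B(S^{B-\alpha}\sm K)\to F_AK$, which identifies the summand
of $\rho$ with that of $\rho\alpha$. In particular $\emptyset\to A$ induces
$\lambda\colon F_AS^A\to S$. The functor $F_n$ is left adjoint to
$X\mapsto X_n$, and the counits $c_n\colon F_nX_n\to X$ satisfy
\begin{equation}\label{counit}
c_m\circ\alpha^*=c_n\circ F_n(\alpha_*)\qquad\text{for }\alpha\colon m\to n.
\end{equation}
The standard isomorphisms
\begin{equation}\label{free-smash}
F_AK\sm F_BK'\cong F_{A\sqcup B}(K\sm K')
\end{equation}
are associative, commutative and unital, and are compatible with the maps
$\alpha^*$, see [HSS, \S2.2] and [MMSS, \S1].

As in [Sh], $L'$ denotes level fibrant replacement. To make B\"okstedt's
diagrams functorial we take $L'=\operatorname{Sing}|-|$ on each level, as in
[PS]. Any pointed simplicial functor with Kan values and a simplicial natural
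weak equivalence $K\to L'K$ would serve equally well. The natural, associative
maps $K\sm L'K'\to L'(K\sm K')$ induce for spectra $E$ and $Y$ a map
\[
a\colon E\sm L'Y\to L'(E\sm Y)
\]
under $E\sm Y$.

We use the following standard facts. For (1)--(3) see [HSS, \S\S3--5], for (4)
see [SS, 4.1], and for (5), which only concerns the underlying sequential
spectra, see [MMSS, \S7].

\begin{proposition}\label{facts}
\mbox{}
\begin{enumerate}
\item A map $f$ is a stable equivalence exactly when $\map(f,Z)$ is a weak
equivalence for every injective $\Omega$-spectrum $Z$. For such $Z$, the
functor $\map(-,Z)$ takes monomorphisms to Kan fibrations.
\item Every \p-isomorphism is a stable equivalence. Every stable equivalence
between $\Omega$-spectra is a level equivalence.
\item Free spectra are cofibrant, and every spectrum receives a level
equivalence from a cofibrant one. Smashing with a cofibrant spectrum preserves
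stable equivalences.
\item A cofibrant ring spectrum is cofibrant as a spectrum.
\item The functor $S^n\sm-$ preserves \p-isomorphisms. For level fibrant $Y$,
the evaluation $\ev\colon S^n\sm\Omega^nY\to Y$ is a \p-isomorphism.
\end{enumerate}
\end{proposition}

\begin{definition}
In this paper a spectrum $E$ is called {\em flat} if $E\sm-$ preserves stable
equivalences.
\end{definition}

Cofibrant spectra are flat, and so are smash products of flat spectra.

\begin{lemma}\label{lambda}
For any spectrum $Y$, the map $\lambda\sm1\colon F_nS^n\sm Y\to Y$ is a stable
equivalence.
\end{lemma}

\begin{proof}
The map $\lambda$ is a stable equivalence, since $\map(\lambda,Z)$ is the
adjoint structure map $Z_0\to\Omega^nZ_n$. This proves the lemma for cofibrant
$Y$. The general case follows by cofibrant replacement, because $F_nS^n$ is
flat.
\end{proof}

\subsection{Homotopy colimits}
The realization $|Y_\bullet|$ of a simplicial spectrum is its levelwise
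diagonal. It satisfies
$|Y_\bullet|\sm|Y'_\bullet|\cong|Y_\bullet\sm Y'_\bullet|$.

\begin{lemma}\label{realize}
A wedge of stable equivalences is a stable equivalence, and so is the
realization of a degreewise stable equivalence. Hence wedges and realizations
of flat spectra are flat.
\end{lemma}

\begin{proof}
Let $Z$ be an injective $\Omega$-spectrum. Then $\map(-,Z)$ takes wedges to
products of Kan complexes, which proves the first claim. The latching maps of a
simplicial spectrum $Y_\bullet$ are inclusions of degenerate simplices, so they
are monomorphisms. Hence $\map(Y_\bullet,Z)$ is a fibrant cosimplicial space.
Its total space is $\map(|Y_\bullet|,Z)$, and total spaces preserve weak
equivalences of fibrant cosimplicial spaces, [BK, X 5.2]. The last claim
follows because smashing commutes with wedges and realization.
\end{proof}

Let $\Phi$ be a contravariant and $H$ a covariant functor from a small category
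$C$ to spectra, or to spaces. The {\em bar construction} $B(\Phi,C,H)$ is the
realization of the simplicial object
\[
B_q(\Phi,C,H)=\bigvee_{x_0\to\dots\to x_q}\Phi(x_q)\sm H(x_0).
\]
The face $d_0$ applies $H$ to the first arrow, and $d_q$ applies $\Phi$ to the
last. The other operators compose arrows or insert identities. When $\Phi$ is
constant at the unit of the smash product, this is the Bousfield--Kan homotopy
colimit $\hocolim_CH$. If $H$ is a diagram of spaces and $C$ has a terminal
object $x$, an extra degeneracy shows that $\hocolim_CH\to H(x)$ is a weak
equivalence.

\section{Topological Hochschild homology}\label{sec-thh}

In the first subsection we define the comparison maps and reduce the theorem to
Proposition \ref{prop-main}, which does not involve ring structures. That
proposition is proved in the second subsection.

\subsection{Main statements and proofs}
Let $\bX=(X^0,\dots,X^j)$ be a sequence of spectra. For an object
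$\nn=(n_0,\dots,n_j)$ of $I^{j+1}$, put
$\bX_\nn=X^0_{n_0}\sm\dots\sm X^j_{n_j}$. In expressions such as $S^\nn$,
$\Omega^\nn$ and $F_\nn$, we read $\nn$ as the finite set
$n_0\sqcup\dots\sqcup n_j$. A morphism $\alpha\colon\mm\to\nn$ gives a map
$\alpha_*\colon S^{\nn-\alpha}\sm\bX_\mm\to\bX_\nn$. By \eqref{free-smash}, the
smash product of the counits is a map
\[
c_\nn\colon F_\nn\bX_\nn\to X^0\sm\dots\sm X^j.
\]

\begin{definition}
{\em B\"okstedt's smash product} is $T\bX=\hocolim_{I^{j+1}}\D$, where
\[
\D(\nn)=\D_\bX(\nn)=\Omega^\nn L'F_0\bX_\nn .
\]
For $\alpha\colon\mm\to\nn$, the map $\D(\alpha)$ is adjoint to
\[
S^{\nn-\alpha}\sm S^\mm\sm\D(\mm)\xrightarrow{1\sm\ev}
S^{\nn-\alpha}\sm L'F_0\bX_\mm\xrightarrow{L'F_0(\alpha_*)\circ a}
L'F_0\bX_\nn .
\]
\end{definition}

Let $R$ be a ring spectrum and $M$ an $R$-bimodule. The Hochschild complex has
$\tHH_j(R;M)=M\sm R^{\sm j}$. Its degeneracies insert the unit and its faces
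multiply adjacent factors, the last face after moving the last factor to the
front.

B\"okstedt's complex has $\THH_j(R;M)=T\bX$ for $\bX=(M,R,\dots,R)$, with $j$
copies of $R$. Let $\theta$ be a face or degeneracy operator from degree $j$ to
degree $k$, and let $\bY$ be the corresponding sequence in degree $k$. Applying
the Hochschild formulas to concatenation in $I$ gives a functor
$\theta\colon I^{j+1}\to I^{k+1}$. For example,
$d_j\nn=(n_j\sqcup n_0,n_1,\dots,n_{j-1})$. Applying them to the products and
unit of $R$ and $M$ gives maps $\mu\colon\bX_\nn\to\bY_{\theta\nn}$. There is
also a natural bijection of finite sets $b\colon\nn\to\theta\nn$, which takes
each element of each $n_i$ to its copy in $\theta\nn$. Relabelling loop
coordinates by $b$ and applying $\mu$ defines a natural map
\begin{equation}\label{operator}
\D_\bX(\nn)\to\D_\bY(\theta\nn).
\end{equation}
The induced map $T\bX\to T\bY$ is the action of $\theta$. The realizations of
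the two complexes are $\tHH(R;M)$ and $\THH(R;M)$.

\begin{theorem}\label{thm-thh}
Let $R$ be a ring spectrum whose underlying spectrum is flat, for instance a
cofibrant ring spectrum, and let $M$ be any $R$-bimodule. There are natural
maps of simplicial spectra
\[
\tHH_\bullet(R;M)\to L'\tHH_\bullet(R;M)\xleftarrow{\ e\ }W_\bullet(R;M)
\xrightarrow{\ \lambda\ }\THH_\bullet(R;M)
\]
which are stable equivalences in each degree. They realize to a natural zig-zag
of stable equivalences between $\tHH(R;M)$ and $\THH(R;M)$.
\end{theorem}

The spectrum $W$ and its two maps are defined for any sequence $\bX$.

\begin{definition}
Let $\Phi(A)=F_AS^A$. This is a contravariant functor on finite sets and
injections, with $\Phi(\alpha)=\alpha^*\colon F_B(S^{B-\alpha}\sm S^A)\to
F_AS^A$. Define
\[
W\bX=B(\Phi,I^{j+1},\D).
\]
\end{definition}

The first cancellation is the natural map $\lambda\colon\Phi(\nn)\to S$. It
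induces $\lambda\colon W\bX\to T\bX$. For the second, given
$\alpha\colon\mm\to\nn$ in $I^{j+1}$, put
\[
P(\alpha)=F_\nn(S^{\nn-\alpha}\sm\bX_\mm)
\]
and let $e_\alpha$ be the composite
\begin{equation}\label{e-alpha}
\begin{split}
\Phi(\nn)\sm\D(\mm)&=F_\nn S^{\nn-\alpha}\sm S^\mm\sm\Omega^\mm L'F_0\bX_\mm\\
&\xrightarrow{1\sm\ev}F_\nn S^{\nn-\alpha}\sm L'F_0\bX_\mm
\xrightarrow{\ a\ }L'P(\alpha).
\end{split}
\end{equation}
When $\alpha$ is the identity of $\nn$, the target is $L'F_\nn\bX_\nn$.

\begin{proposition}\label{prop-main}
Let $X^0,\dots,X^j$ be spectra.
\begin{enumerate}
\item The map $\lambda\colon W\bX\to T\bX$ is a stable equivalence.
\item The maps $L'c_\nn\circ e_{\id}$ form an augmentation of
$B_\bullet(\Phi,I^{j+1},\D)$, and so induce a natural map
$e\colon W\bX\to L'(X^0\sm\dots\sm X^j)$.
\item If $X^1,\dots,X^j$ are flat, then $e$ is a stable equivalence. No
condition is placed on $X^0$.
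\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-thh}]
Put $W_j(R;M)=W(M,R,\dots,R)$. Let an operator $\theta$ act through the functor
$\theta$, the map \eqref{operator}, and the relabelling
$\Phi(b^{-1})\colon\Phi(\nn)\to\Phi(\theta\nn)$. The simplicial identities hold
for the first two as in B\"okstedt's complex. They hold for the bijections $b$
because any composite of these takes each element to its copy. Since $\lambda$
is unchanged by relabelling, it is a simplicial map.

The map $e$ comes from an augmentation, so its compatibility with $\theta$ can
be checked on $B_0(\Phi,I^{j+1},\D)$. There we have the diagram
\[
\begin{CD}
\Phi(\nn)\sm\D_\bX(\nn) @>{e_{\id}}>> L'F_\nn\bX_\nn
 @>{L'c_\nn}>> L'(M\sm R^{\sm j})\\
@V{\theta}VV @VV{(b,\mu)}V @VV{L'\theta}V\\
\Phi(\theta\nn)\sm\D_\bY(\theta\nn) @>{e_{\id}}>>
 L'F_{\theta\nn}\bY_{\theta\nn} @>{L'c_{\theta\nn}}>> L'(M\sm R^{\sm k}),
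\end{CD}
\]
whose middle map relabels by $b$ and applies $\mu$. The left square commutes
because the sphere coordinates and the loop coordinates are relabelled by the
same bijection. For the right square, the product $R_m\sm R_n\to R_{m+n}$ is by
definition adjoint to
\[
F_{m\sqcup n}(R_m\sm R_n)\cong F_mR_m\sm F_nR_n\xrightarrow{c_m\sm c_n}
R\sm R\to R,
\]
and likewise for the unit and the two actions on $M$. This covers every
operator except the last face, which first permutes the factors. By the
commutativity of \eqref{free-smash}, permuting the spectra $F_{n_i}X^i_{n_i}$
corresponds to permuting the factors of $\bX_\nn$ and relabelling $F_\nn$ by
$b$. So the right square commutes in this case too.

Thus $e$ is simplicial. Proposition \ref{prop-main} shows that $e$ and
$\lambda$ are stable equivalences in each degree, and Lemma \ref{realize} gives
the statement about realizations.
\end{proof}

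\begin{remark}
For $M=R$, the argument for the last face also applies to the cyclic operator.
So in this case the zig-zag consists of maps of cyclic spectra.
\end{remark}

\subsection{Proof of Proposition \ref{prop-main}}
We assemble the free spectra $P(\alpha)$ into a resolution of the smash product,
and compare $W\bX$ with it one summand at a time.

Morphisms $\mm\xrightarrow{\alpha}\nn\xrightarrow{\beta}\pp$ give maps
\[
P(\alpha)\xleftarrow{\ \beta^*\ }
P(\beta\alpha)=F_\pp(S^{\pp-\beta}\sm S^{\nn-\alpha}\sm\bX_\mm)
\xrightarrow{\ \alpha_*\ }P(\beta).
\]
Define a simplicial spectrum by
\[
P_q\bX=\bigvee_{\nn^0\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_q}\nn^q}
P(\alpha_q\cdots\alpha_1),
\]
where $d_0$ applies $(\alpha_1)_*$, $d_q$ applies $\alpha_q^*$, and the other
operators only change the index of a summand. Let $P\bX$ be its realization. By
\eqref{counit}, the maps $c_\nn$ form an augmentation, which induces
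$c\colon P\bX\to X^0\sm\dots\sm X^j$. For a single spectrum, $PX$ is the flat
replacement of [BCS, \S7].

\begin{lemma}\label{resolution}
For any spectrum $X$, the spectrum $PX$ is flat and $c\colon PX\to X$ is a level
equivalence. For any sequence $\bX$, there is a natural isomorphism
$P\bX\cong PX^0\sm\dots\sm PX^j$ under which $c$ becomes $c\sm\dots\sm c$.
\end{lemma}

\begin{proof}
Each $P_qX$ is a wedge of free spectra, so $PX$ is flat by Lemma \ref{realize}.
The formula for a free spectrum gives
\[
(P_qX)_l=\bigvee_{n^0\to\dots\to n^q\to l}S^{l-\rho}\sm X_{n^0},
\]
where $\rho\colon n^0\to l$ is the composite. Thus $(PX)_l$ is the homotopy
colimit over $(I\downarrow l)$ of the functor
$(\rho\colon n\to l)\mapsto S^{l-\rho}\sm X_n$. The identity of $l$ is a
terminal object, and $c$ is the map to the value $X_l$ at that object. Hence
$c$ is a level equivalence.

A chain in $I^{j+1}$ is a sequence of $j+1$ chains in $I$. So
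\eqref{free-smash} gives an isomorphism
$P_\bullet\bX\cong P_\bullet X^0\sm\dots\sm P_\bullet X^j$ of augmented
simplicial spectra, and we take realizations.
\end{proof}

\begin{lemma}\label{evaluate}
For any sequence $\bX$, the maps $e_\alpha$ define a simplicial map
$B_\bullet(\Phi,I^{j+1},\D)\to L'P_\bullet\bX$ which is a stable equivalence in
each degree.
\end{lemma}

\begin{proof}
On the summand of a chain with composite $\alpha$, use $e_\alpha$ followed by
the map $L'P(\alpha)\to L'P_q\bX$ belonging to that chain. Inner faces and
degeneracies do not change the composite. For the two outer faces we need the
following diagram to commute.
\[
\begin{CD}
\Phi(\nn)\sm\D(\mm) @<{\Phi(\beta)\sm1}<< \Phi(\pp)\sm\D(\mm)
 @>{1\sm\D(\alpha)}>> \Phi(\pp)\sm\D(\nn)\\
@V{e_\alpha}VV @V{e_{\beta\alpha}}VV @VV{e_\beta}V\\
L'P(\alpha) @<{L'\beta^*}<< L'P(\beta\alpha) @>{L'\alpha_*}>> L'P(\beta)
\end{CD}
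\]
Write the middle term of the top row as
\[
F_\pp S^0\sm S^{\pp-\beta}\sm S^{\nn-\alpha}\sm S^\mm\sm\D(\mm),
\]
with variables $z,u,v,w,f$ for its five factors. We suppress the maps $a$,
which are natural and associative. Both composites in the left square are
\[
\beta^*(z\sm u)\sm v\sm f(w).
\]
By definition $(\D(\alpha)f)(v\sm w)=\alpha_*(v\sm f(w))$, so both composites in
the right square are
\[
z\sm u\sm\alpha_*(v\sm f(w)).
\]
Hence the map is simplicial.

The spectrum $F_\nn S^{\nn-\alpha}$ is flat. So the map $1\sm\ev$ in
\eqref{e-alpha} is a stable equivalence, by Proposition \ref{facts} (2) and (5).
The map $a$ there is also one, since its source and target receive compatible
stable equivalences from $P(\alpha)$. Thus every $e_\alpha$ is a stable
equivalence, and so is their wedge by Lemma \ref{realize}. Finally,
$\bigvee L'P(\alpha)\to L'P_q\bX$ is a stable equivalence, since both sides
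receive compatible stable equivalences from $P_q\bX$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
In each degree of the bar construction, $\lambda$ is a wedge of the maps in
Lemma \ref{lambda}. So (1) follows from Lemma \ref{realize}.

Composing the simplicial map of Lemma \ref{evaluate} with the augmentation of
$L'P_\bullet\bX$ proves (2). It exhibits $e$ as the bottom row of the
commutative diagram
\[
\begin{CD}
 @. P\bX @>{c}>> X^0\sm\dots\sm X^j\\
@. @VVV @VVV\\
W\bX @>>> |L'P_\bullet\bX| @>>> L'(X^0\sm\dots\sm X^j).
\end{CD}
\]
The vertical maps and the first map of the bottom row are stable equivalences
by Lemmas \ref{realize} and \ref{evaluate}. By Lemma \ref{resolution}, $c$
factors into maps which replace one $PX^i$ at a time by $X^i$. Treat $i=0$ last.
Then under the hypothesis of (3), each step smashes a level equivalence with
flat spectra. So $c$ is a stable equivalence, and hence so is $e$.
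\end{proof}

\begin{remark}
One might try to dispense with $W$ by using the maps
$F_nX_n\to\Omega^nL'F_0X_n$ adjoint to $\lambda\sm1$. These do not define a map
$PX\to TX$. Already for the arrow $0\to1$, the two resulting maps
$F_1(S^1\sm X_0)\to\Omega L'F_0X_1$ differ by an interchange of two circles. In
$W$ the two cancellations are separate maps, and they never have to agree.
\end{remark}

\section{Detecting stable equivalences}\label{sec-detect}

Shipley's detection functor is the case $j=0$ of $T$, so
\[
(DX)_l=\hocolim_{n\in I}\Omega^nL'(S^l\sm X_n).
\]
For every spectrum $X$, Proposition \ref{prop-main} gives natural stable
equivalences
\begin{equation}\label{X-DX}
X\to L'X\leftarrow WX\to DX.
\end{equation}
It remains to express this in terms of \p-isomorphisms and level equivalences.

\subsection{Main statements and proofs}
Let $(\sh_kE)_l=E_{k+l}$, and let $QE=\colim_k\Omega^kL'\sh_kE$, the colimit
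along the adjoint structure maps.

\begin{theorem}\label{thm-detect}
For a map $f$ of spectra, these four conditions are equivalent.
\begin{enumerate}
\item $f$ is a stable equivalence.
\item $Df$ is a \p-isomorphism.
\item $D^2f$ is a level equivalence.
\item $QDf$ is a level equivalence.
\end{enumerate}
\end{theorem}

We use two lemmas, proved in the next subsection. The first is a form of the
even permutation criterion for semistability, see [Sch, Example 3.2] and
[HSS, \S5.6]. The second is due to Jeff Smith, see [Sh, 2.3.10], and is needed
only for condition (3).

\begin{lemma}\label{even}
Let $G$ be a pointed simplicial functor from spaces to spaces which preserves
weak equivalences, and let $E$ be the spectrum with $E_l=G(S^l)$. Then $QE$ is
an $\Omega$-spectrum and $E\to QE$ is a \p-isomorphism.
\end{lemma}

This applies to $DX$, with $G(K)=\hocolim_I\Omega^nL'(K\sm X_n)$. Replacing
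$S^l$ by $K$ in the same way shows that it applies to $\THH(R;M)$.

\begin{lemma}\label{smith}
The functor $E\mapsto\hocolim_{n\in I}\Omega^nL'E_n$ takes \p-isomorphisms of
spectra to weak equivalences of spaces.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-detect}]
Assume (1). Then $Df$ is a stable equivalence by \eqref{X-DX}. By Lemma
\ref{even}, $QDf$ is a stable equivalence of $\Omega$-spectra, which gives (4).
The same lemma shows that (4) implies (2). Applying Lemma \ref{smith} to
$S^l\sm Df$ for each $l$ shows that (2) implies (3). Finally, (3) implies (1) by
two applications of \eqref{X-DX}.
\end{proof}

The {\em derived} homotopy groups of a spectrum are the homotopy groups of a
stably equivalent $\Omega$-spectrum.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item The groups $\pi_*DX$ are the derived homotopy groups of $X$. For flat $R$,
the groups $\pi_*\THH(R;M)$ are the derived homotopy groups of $\tHH(R;M)$.
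\item Let $R\to R'$ be a stable equivalence of arbitrary ring spectra, let $M'$
be an $R'$-bimodule, and let $M\to M'$ be a stable equivalence of
$R$-bimodules. Then $\THH(R;M)\to\THH(R';M')$ is a \p-isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), combine Lemma \ref{even} with \eqref{X-DX} and Theorem \ref{thm-thh}.
For (2), Proposition \ref{prop-main} (1) and Lemmas \ref{resolution} and
\ref{evaluate} show that $T\bX$ is always naturally stably equivalent to
$PX^0\sm\dots\sm PX^j$. Each $PX^i$ is flat and level equivalent to $X^i$, so
$T$ preserves stable equivalences. Hence the map in (2) is a stable equivalence
by Lemma \ref{realize}. By Lemma \ref{even}, $Q$ takes it to a level
equivalence, and it is therefore a \p-isomorphism.
\end{proof}

\subsection{Proofs of Lemmas \ref{even} and \ref{smith}}

\begin{proof}[Proof of Lemma \ref{even}]
An even permutation $\sigma$ acts on $S^l$ with degree one. So the weak
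equivalence $\iota\colon S^l\to L'S^l$ is simplicially homotopic to
$\iota\sigma$. Since $G$ preserves simplicial homotopies and weak equivalences,
$\sigma$ acts trivially on the homotopy groups of $E_l$.

Fix an integer $r$. For $k,l\geq0$ with $r+l\geq0$ and $r+k+l\geq2$, put
\[
A_{k,l}=\pi_{r+l}\,\Omega^kL'E_{k+l}\cong\pi_{r+k+l}E_{k+l}.
\]
The structure maps of $\Omega^kL'\sh_kE$ give $s\colon A_{k,l}\to A_{k,l+1}$,
the maps defining $QE$ give $t\colon A_{k,l}\to A_{k+1,l}$, and $st=ts$. Let
$n=k+l$. Up to sign, each of $s^2$ and $t^2$ is the map
$\pi_{r+n}E_n\to\pi_{r+n+2}E_{n+2}$ which suspends twice and applies $\alpha_*$
for some injection $\alpha\colon n\to n+2$. Any two such injections differ by an
even permutation of $n+2$. So for fixed $n$ all of these maps agree up to sign.
In particular, the maps $s^2$ and $t^2$ leaving a given group have the same
kernel, and those entering a given group have the same image.

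It follows that $s^2$ induces bijections on the colimits over $k$, and hence so
does $s$. These are the maps $\pi_{r+l}(QE)_l\to\pi_{r+l+1}(QE)_{l+1}$. The map
$(QE)_l\to\Omega(QE)_{l+1}$ is a loop map between loop spaces of Kan complexes,
so it is a weak equivalence. By symmetry, $t$ induces bijections on the
colimits over $l$, which are the groups $\pi_r\Omega^kL'\sh_kE$. Hence
$\pi_rE\to\pi_rQE$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smith}]
We follow Smith's argument. Put $H(n)=\Omega^nL'E_n$. Let
$\omega=\{1,2,\dots\}$, let $J(n)$ be the set of injections $n\to\omega$, and
let $N$ be the monoid of injective self-maps of $\omega$. Then $N$ acts on
\[
\widetilde H=B(J_+,I,H)=\colim_l\ \hocolim_{(n\to l)\in(I\downarrow l)}H(n),
\]
where the colimit is along the inclusions $l\subset l+1$. Each $(I\downarrow l)$
has a terminal object, so $\widetilde H\to\colim_lH(l)$ is a weak equivalence.
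The target is naturally a loop space, with homotopy groups $\pi_iE$ for
$i\geq0$. Hence a \p-isomorphism induces a weak equivalence on $\widetilde H$,
and so also on
\[
\hocolim_N\widetilde H\cong B((J_{hN})_+,I,H).
\]
Here $J(n)_{hN}$ is the nerve of the translation category of the $N$-set $J(n)$.
That category is equivalent to the category of countably infinite sets $U$ with
an injection $n\to U$, and injections under $n$. The natural maps
$U\to U\sqcup\omega\leftarrow n\sqcup\omega$ join its identity functor to a
constant functor, so $J(n)_{hN}$ is contractible. Therefore the natural map
$B((J_{hN})_+,I,H)\to\hocolim_IH$ is a weak equivalence, and the lemma follows.
\end{proof}

\end{document}
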